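\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Cubic threefolds and hyperk\"ahler fourfolds]{Cubic threefolds and hyperk\"ahler fourfolds\\ via limits of Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\HH}{\mathrm H}
\newcommand{\Fano}[1]{\mathrm F(#1)}
\newcommand{\Cub}{\mathcal C_3^{\mathrm{sm}}}
\newcommand{\Mod}{\mathcal N_{\langle 6\rangle}^{\rho,\xi}}
\newcommand{\Modfr}{\mathcal M_{\langle 6\rangle}^{\rho,\xi}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
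\DeclareMathOperator{\NS}{NS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Boissi\`ere, Camere and Sarti identified the moduli space of smooth cubic threefolds with a moduli space of hyperk\"ahler fourfolds carrying an automorphism of order three. We prove their theorem without using the ball quotient description of cubic threefolds, and without determining the image of a period map. The cubic is read off from the theta function of the fixed surface of the automorphism, and projective geometry shows that it stays smooth under deformation.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a direct geometric proof of the main theorem of Boissi\`ere--Camere--Sarti~\cite{BCS}, which compares two moduli spaces of dimension ten. The first is the moduli space $\Cub$ of smooth cubic threefolds. The second, denoted by $\Mod$, parametrizes hyperk\"ahler fourfolds of $K3^{[2]}$-type with a non-symplectic automorphism of order three, which acts on cohomology by a fixed isometry $\rho$ with invariant lattice $\langle 6\rangle$. A smooth cubic $C\subset\IP^4$ gives such a fourfold, namely the variety of lines on the cyclic triple cover of $\IP^4$ branched along~$C$.

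\begin{theorem}[{\cite[Theorem~1.1]{BCS}}]\label{th_main}
This construction defines an isomorphism
$$
\Phi\colon\Cub\longrightarrow\Mod.
$$
\end{theorem}

The original proof compares the images of two period maps. For cubics it quotes the uniformization theorem of Allcock--Carlson--Toledo~\cite{ACT} (see also Looijenga--Swierstra~\cite{LS}), which rests on Voisin's Torelli theorem, on the GIT classification of singular cubic threefolds and on the Hodge theory of their degenerations. Yu--Zheng~\cite{YZ} derive such uniformizations from the theorems of Voisin, Laza and Looijenga on cubic fourfolds. For hyperk\"ahler fourfolds, the original proof needs the numerical description of the walls of the K\"ahler cone and the computation of the monodromy group.

We use none of these results. The fixed locus of the automorphism of $\Phi(C)$ is the surface $\Fano C$ of lines on $C$, which determines $C$. So $\Phi$ is injective, hence open. As $\Mod$ is connected, it remains to see that the image is closed, and this is a question about surfaces. By a \emph{Fano surface} we mean the surface of lines on a smooth cubic threefold.

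\begin{theorem}\label{th_surfaces}
Let $\cS\to B$ be a smooth proper family of projective surfaces over a ball. Assume that $S_b$ is a Fano surface for all $b$ in a nonempty open subset $B'\subset B$. Then there is a holomorphic family $(C_b)_{b\in B}$ of smooth cubic threefolds such that $S_b\cong\Fano{C_b}$ for all $b\in B$.
\end{theorem}

Section~\ref{s_moduli} recalls the definition of $\Mod$ and deduces its connectedness from the general Torelli theory of hyperk\"ahler manifolds. Theorem~\ref{th_surfaces} is proved in Section~\ref{s_limits}, from classical results on a single smooth cubic threefold and two general facts on theta divisors. Theorem~\ref{th_main} follows in Section~\ref{s_iso}.

The closest earlier arguments are those of Casalaina-Martin--Popa--Schreieder~\cite{CMPS} and Kr\"amer--Lehn--Maculan~\cite{KLM}; see also H\"oring~\cite{Hoering}. These authors recognize a Fano surface $S$, smoothly embedded in an abelian variety, from its Gauss map and the tangent cone of $S-S$ at the origin. We follow them in studying this cone. As in~\cite{CMPS}, we restrict its shape by means of Ran's notion of nondegeneracy~\cite{Ran}. That the fibres in Theorem~\ref{th_surfaces} are Fano surfaces could also be extracted from~\cite[Theorem~B]{CMPS}, which depends on the theory of generalized Prym varieties and on the classification of triple points of theta divisors in~\cite{CM}. Our proof avoids this classification. Its main point is Lemma~\ref{lem_immersion}, which shows that the Albanese map remains an immersion in the limit. Combining the hyperk\"ahler Torelli theorem with the reconstruction of a cubic from its lines is an idea of Charles~\cite{Charles}.

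\section{Cyclic cubic fourfolds and the moduli space}\label{s_moduli}

All varieties are complex, and moduli spaces are regarded as complex analytic spaces, as in~\cite{BCS}.

\subsection{Lines on a cyclic cubic fourfold}

Fix a primitive cube root of unity $\xi$. Let $C=\{f=0\}\subset\IP^4$ be a smooth cubic, let $Y=\{f+x_5^3=0\}\subset\IP^5$, and let $\sigma$ multiply $x_5$ by $\xi$. By Beauville--Donagi~\cite{BD}, the variety of lines $\Fano Y$ is a hyperk\"ahler fourfold of $K3^{[2]}$-type, its Pl\"ucker class has square $6$, and the Abel--Jacobi map identifies the Hodge structures $\HH^4(Y,\IZ)$ and $\HH^2(\Fano Y,\IZ)$. Since $Y/\sigma=\IP^4$, the invariant lattice of $\sigma$ is generated by the Pl\"ucker class. The description of $\HH^{3,1}(Y)$ by residues shows that $\sigma^\ast$ acts by $\xi$ on $\HH^{2,0}(\Fano Y)$.

A $\sigma$-invariant line of $\IP^5$ either lies in $\{x_5=0\}$ or contains $(0:\dots:0:1)$, which is not on $Y$. Hence the fixed locus of $\sigma$ in $\Fano Y$ is $\Fano C$.

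\subsection{The moduli space and its connectedness}\label{ss_moduli}

Fix one such fourfold $(X_0,\sigma_0)$ and a marking $\eta_0\colon\HH^2(X_0,\IZ)\to L$, where $L$ is the $K3^{[2]}$ lattice, of signature $(3,20)$. Put $\rho=\eta_0\sigma_0^\ast\eta_0^{-1}$, and let $h\in L$ be the image of the Pl\"ucker class. Let $\cM_L^\circ$ be the connected component of $(X_0,\eta_0)$ in the moduli space of marked hyperk\"ahler manifolds.

Following~\cite{BCS,BCS_ball}, let $\Modfr$ be the set of $(X,\eta)\in\cM_L^\circ$ such that $\eta^{-1}\rho\eta=\sigma^\ast$ for an automorphism $\sigma$ of $X$ acting by $\xi$ on $\HH^{2,0}(X)$. Automorphisms of $X$ act faithfully on $\HH^2(X,\IZ)$ \cite[Lemma~1.2]{Mongardi}, so $\sigma$ is unique and has order three. The embedding $\langle6\rangle\hookrightarrow\NS(X)$, which is part of the data in~\cite{BCS}, is given by $h_X:=\eta^{-1}(h)$. Let $\Gamma$ be the group of isometries of $L$ which fix $h$, commute with $\rho$ and are monodromy operators, that is, preserve $\cM_L^\circ$. It contains $\rho$. By definition,
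$$
\Mod=\Gamma\backslash\Modfr.
$$
Two points of $\Modfr$ are in the same orbit if and only if the pairs $(X,\sigma)$ and $(X',\sigma')$ are isomorphic. Indeed, we see below that $h_X$ is the ample generator of the invariant lattice, so an isomorphism of pairs $g\colon X\to X'$ gives $\eta g^\ast\eta'^{-1}\in\Gamma$.

The $\xi$-eigenspace $L_\xi\subset L_\IC$ of $\rho$ is isotropic, of Hermitian signature $(1,10)$. The period $\eta(\HH^{2,0}(X))$ of a point of $\Modfr$ lies in the $10$-dimensional ball
$$
\IB=\{[\omega]\in\IP(L_\xi)\mid\langle\omega,\bar\omega\rangle>0\},
$$
on which $\Gamma$ acts properly discontinuously. We use the following general results of Beauville, Huybrechts, Verbitsky and Markman; see~\cite{Huy} and~\cite[Theorems~1.3 and~2.2, Section~4]{Markman}.
\begin{itemize}
\item[(T1)] The period map from $\cM_L^\circ$ to the period domain of $L$ is a surjective local isomorphism.
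\item[(T2)] Two points $(X,\eta)$ and $(X',\eta')$ of $\cM_L^\circ$ with the same period are isomorphic as marked manifolds if $\eta'^{-1}\eta$ maps some K\"ahler class to a K\"ahler class.
\item[(T3)] For $(X,\eta)\in\cM_L^\circ$ with period $[\omega]$ and a K\"ahler class $\kappa$, the triples $(\operatorname{Re}\omega,\operatorname{Im}\omega,\eta(\kappa))$ all define the same orientation of the positive $3$-planes of $L_\IR$.
\item[(T4)] If $\NS(X)$ contains a class of positive square, then $X$ is projective.
\end{itemize}
The next lemma is contained in~\cite{BCS_ball}. We give a proof which does not involve the walls of the K\"ahler cone.

\begin{lemma}\label{lem_connected}
The period map identifies $\Modfr$ with a connected open subset of $\IB$.
\end{lemma}

\begin{proof}
Let $(X,\eta)\in\cM_L^\circ$ have its period in $\IB$. As $\IB$ is connected, the triples $(\operatorname{Re}\omega,\operatorname{Im}\omega,h)$ with $[\omega]\in\IB$ all have the same orientation. It is the orientation of (T3), because $h_{X_0}$ is ample. So $h_X$ lies in the positive cone of $X$.

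If $(X,\eta)\in\Modfr$, the average of a K\"ahler class under $\sigma$ is a multiple of $h_X$, so $h_X$ is ample. Conversely, if $h_X$ is ample, (T2) applied to $(X,\eta)$ and $(X,\rho\eta)$ produces $\sigma$. Thus $\Modfr$ is the locus over $\IB$ where $h_X$ is ample. Its period map is injective by (T2), and has open image by (T1) and the openness of ampleness.

Outside the countably many hyperplanes $v^\perp\cap\IB$, with $0\ne v\in L\cap h^\perp$, we have $\NS(X)=\IZ h_X$, so $h_X$ is ample by (T4). By (T1), the image contains the complement of these hyperplanes. This complement is connected and dense in $\IB$, so the image is connected.
\end{proof}

With the complex structure inherited from $\IB$, the space $\Mod$ is therefore connected, Hausdorff and normal, of dimension $10$.

Restricting the Kuranishi family of $X$, we get a family of fourfolds $(X_b)$ over a small ball $B\subset\Modfr$ around $(X,\eta)$. By universality $\sigma$ acts on the Kuranishi family, and it fixes $B$ pointwise because $\rho$ acts trivially on $\IB$. So the automorphisms $\sigma_b$ come from an automorphism of order three of the family. By local linearization, their fixed loci form a smooth proper family over $B$, with projective fibres.

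\section{Smooth limits of Fano surfaces}\label{s_limits}

\subsection{Classical results}

Let $\IG$ be the Grassmannian of lines in $\IP^4$, with tautological bundle $\cU$. For any cubic $C\subset\IP^4$, the Fano scheme $\Fano C\subset\IG$ is the zero scheme of a section of the rank four bundle $\Sym^3\cU^\ast$. At a line $\ell\subset C$, the differential of this section is the map $\HH^0(\cO_\ell(1))^3\to\HH^0(\cO_\ell(3))$ given by the three normal derivatives of the equation. It is onto exactly when these binary quadrics have no common zero. Hence
\begin{equation}\label{eq_tangent}
\Fano C\text{ is smooth of dimension $2$ at }\ell\iff\ell\cap\Sing C=\emptyset.
\end{equation}

For a smooth projective surface $S$, we denote by $a\colon S\to A$ an Albanese map and by $\varphi(x,y)=a(x)-a(y)$ the difference map. On the open set $S^\circ$ where $a$ is an immersion, the Gauss map $\gamma$ sends $x$ to the line $\ell_x=\IP(da(T_xS))\subset\IP(T_0A)$. It pulls back the Pl\"ucker bundle to $K_S$.

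Suppose that $S=\Fano C$ with $C$ smooth. Then $S$ is a smooth connected surface with $K_S^2=45$. The following results are due to Clemens--Griffiths~\cite{CG} and Beauville~\cite{Beauville}; see also~\cite[Chapter~5]{Huy_book}.
\begin{itemize}
\item[(F1)] The map $a$ is an embedding, and there is an identification $\IP(T_0A)=\IP^4$ for which $\gamma$ is the inclusion $\Fano C\subset\IG$. In particular, $S$ determines $C=\bigcup_x\ell_x$.
\item[(F2)] The map $\varphi$ has degree $6$ onto a divisor $\Theta$ defining a principal polarization. The origin is a triple point of $\Theta$, with projectivized tangent cone~$C$.
\item[(F3)] The map $a^\ast\colon\HH^2(A,\IQ)\to\HH^2(S,\IQ)$ is bijective, and $3a^\ast[\Theta]=2c_1(K_S)$.
\end{itemize}
We also need two facts on an irreducible theta divisor in a principally polarized abelian variety of dimension $g\geq2$. Its Gauss map is dominant~\cite[Section~4.4]{BL}, and all its points have multiplicity less than $g$ (Koll\'ar and Smith--Varley~\cite{SV}; see~\cite[Introduction and Corollary~2]{EL}).

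\subsection{The family of cubics}\label{ss_family}

Let $\cS\to B$ be as in Theorem~\ref{th_surfaces}. The family is topologically trivial, so each $a_b^\ast$ is bijective on $\HH^2(-,\IQ)$. Define $\theta_b\in\HH^2(A_b,\IQ)$ by $3a_b^\ast\theta_b=2c_1(K_{S_b})$. This class is locally constant and of type $(1,1)$, and it is a principal polarization for $b\in B'$. So it is integral and unimodular for every $b$. Its Hermitian form, which never degenerates, remains positive definite. Thus the $(A_b,\theta_b)$ are principally polarized. We write $A_b=\IC^5/(\IZ^5+\tau(b)\IZ^5)$, with $\tau$ a holomorphic map to the Siegel space.

For $b\in B'$, the image of $\varphi_b$ is a symmetric theta divisor with a triple point at $0$. It is therefore the zero locus of one of the finitely many odd theta functions $\vartheta[m](\tau(b),z)$ with half-integer characteristic. For each odd $m$, consider the set of $b\in B$ such that this function vanishes on the image of $\varphi_b$ and has no linear term at $0$. These sets are analytic and cover $B'$, so one of them is $B$. We obtain odd theta functions, holomorphic in $b$, such that
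\begin{equation}\label{eq_theta}
\vartheta_b(z)=f_b(z)+O(|z|^5),\qquad \varphi_b(S_b\times S_b)\subset\Theta_b:=\{\vartheta_b=0\},
\end{equation}
where $f_b$ is a cubic form, possibly zero. Put $C_b=\{f_b=0\}\subset\IP^4$.

For $b\in B'$, (F1) and (F2) show that $C_b$ is smooth and that $f_b\circ da_b=0$. By analytic continuation this identity holds on $B$. So $\ell_x\subset C_b$ for all $b\in B$ and $x\in S_b^\circ$.

We now fix an arbitrary point $0\in B$, and omit the subscript for the objects attached to it. We have to prove that $C$ is smooth and that $S\cong\Fano C$.

\begin{lemma}\label{lem_triple}
The map $a$ is finite and birational onto its image, and $K_S$ is ample. The divisor $\Theta$ is irreducible and equal to $\varphi(S\times S)$, and $f\neq0$.
\end{lemma}

\begin{proof}
An ample class on $S$ comes from $\HH^2(A,\IQ)$, so $a$ contracts no curve. Hence $a$ is finite and $c_1(K_S)=\frac32a^\ast\theta$ is ample.

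The equality $\varphi_\ast[S\times S]=6\theta$ is invariant under deformation. So $\Theta'=\varphi(S\times S)$ is an irreducible divisor whose class is proportional to $\theta$. As $\theta$ is primitive, this class is a positive integer multiple of $\theta$. Since $\Theta'\subset\Theta$, we get $\Theta'=\Theta$ as divisors, and $\deg\varphi=6$. Now $\varphi$ factors through $a\times a$, so $(\deg a)^2$ divides $6$, and $\deg a=1$. Finally, the irreducible divisor $\Theta$ has multiplicity less than $5$ at the origin, so $f\neq0$ by~\eqref{eq_theta}.
\end{proof}

\subsection{The limit cubic}

\begin{lemma}\label{lem_cubic}
No plane of $\IP^4$ meets all the lines $\ell_x$, $x\in S^\circ$. The cubic $C$ is integral, it is not a cone, and $\dim\Sing C\leq1$.
\end{lemma}

\begin{proof}
If the plane $\{z_1=z_2=0\}$ met every $\ell_x$, the form $a^\ast(dz_1\wedge dz_2)$ would vanish. This contradicts the injectivity of $a^\ast$ on $\HH^2$.

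As $S^\circ$ is irreducible, all the $\ell_x$ lie in one reduced irreducible component $C'$ of $C$. They meet every hyperplane section of $C'$. So \emph{no hyperplane section of $C'$ is a finite union of planes}. This excludes three cases.
\begin{itemize}
\item $C'$ is a hyperplane.
\item $C'$ is a cone over an irreducible quadric or cubic surface. Such a surface has a plane section made of lines: use a tangent or tritangent plane if it is smooth, and specialize otherwise.
\item $C'$ is a cubic singular along a surface. That surface is a plane, since an integral plane cubic has at most one singular point. A hyperplane through it cuts out twice this plane and a residual plane.
\end{itemize}

It remains to show that $C'$ is not a smooth quadric. Suppose that it is, with bilinear form $q$. In local coordinates on $S^\circ$, let $a_i,a_{ij}\in\IC^5$ be the partial derivatives of $a$. The space $T=\langle a_1,a_2\rangle$ is isotropic. Differentiating $q(a_j,a_k)=0$ shows that $q(a_{ij},a_k)$ is skew in $(j,k)$. Being also symmetric in $(i,j)$, it vanishes. Thus $a_{ij}\equiv\beta_{ij}\nu$ modulo $T$, where $\nu$ spans $T^\perp/T$ and $q(\nu,\nu)=1$. Then
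$$
\det(\beta_{ij})=q(a_{11},a_{22})-q(a_{12},a_{12})=\partial_2\,q(a_{11},a_2)-\partial_1\,q(a_{12},a_2)=0.
$$
The differential of $\gamma$ sends $\partial_i$ to the element $a_j\mapsto\beta_{ij}\nu$ of $\Hom(T,\IC^5/T)$, so $\dim\gamma(S^\circ)\leq1$. For general $(x,y)$, the tangent hyperplane to $\Theta$ at $\varphi(x,y)$ is spanned by $\ell_x$ and $\ell_y$. Hence the Gauss map of $\Theta$ has an image of dimension at most $2$. This contradicts its dominance.
\end{proof}

\subsection{The limit Albanese map}

The points $b$ where $C_b$ is singular or $a_b$ is not an immersion form an analytic subset of $B$, disjoint from $B'$. We restrict the family to a disc $\Delta$ centred at $0$, with coordinate $t$, which meets this subset at most at $0$.

For $t\neq0$, the map $\gamma_t\colon S_t\to\Fano{C_t}$ is finite of degree one, because $K_{S_t}$ is ample and $K_{S_t}^2=45=\deg\Fano{C_t}$. So it is an isomorphism, and $a_t$ is an embedding by (F1).

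\begin{lemma}\label{lem_immersion}
The map $a\colon S\to A$ is an immersion.
\end{lemma}

\begin{proof}
In the $5$-dimensional manifold $\cS\times_\Delta\cS$, let $Z$ be the set where $\varphi_t(x,y)=0$. On a neighbourhood $W$ of $Z$, the difference map lifts to a holomorphic map $z\colon W\to\IC^5$ with zero set $Z$. By~\eqref{eq_theta}, we have locally on $W$
\begin{equation}\label{eq_cone}
f_t(z)=O(|z|^5).
\end{equation}
Let $\widetilde W\subset W\times\IP^4$ be the blow-up of the ideal $(z_1,\dots,z_5)$, that is, the closure of the graph of $[z]$. Its exceptional divisor $E$ has pure dimension $4$. The fibre $E_w$ over $w\in Z$ consists of the limits of $[z(w_n)]$ for sequences $w_n\to w$ in $W\setminus Z$. By~\eqref{eq_cone}, we have $E_w\subset C$ whenever $w$ lies in $Z_0=Z\cap\{t=0\}$.

\emph{We claim that no component of $E$ lies over $t=0$.} Suppose that $G$ is such a component, and let $D\subset Z_0$ be its image. Near a point $(x,x)$ with $x\in S^\circ$, the $z_j$ generate the ideal of the relative diagonal. There $E$ is a $\IP^1$-bundle over $\cS$, so $D$ contains no such point. The rest of $Z_0=S\times_AS$ has dimension at most one, since $a$ is finite and birational onto its image. But $G\subset D\times C$ has dimension $4$ and $C$ is irreducible. Therefore $D$ is a curve, and $E_w=C$ for all $w\in D$.

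One of the two projections of $D$ to $S$ is a curve, and $a$ does not contract it. So there are $w\in D$ and $v\in T_w(S\times S)$ with $p:=dz_w(v)\neq0$. Let $u\neq0$ be any zero of $f$. As $[u]\in E_w$, there are sequences $w_n\to w$ and $\varepsilon_n\to0$ with $z(w_n)/\varepsilon_n\to u$. In local coordinates on $W$, Taylor's formula gives
$$
z(w_n+\varepsilon_nv)/\varepsilon_n\longrightarrow u+p,
$$
so $f(u+p)=0$ by~\eqref{eq_cone}. Thus $C$ is a cone with vertex $[p]$. This contradicts Lemma~\ref{lem_cubic} and proves the claim.

It follows that $E_0=E\cap\{t=0\}$ has codimension two in $\widetilde W$. Let $s\in S$. Coordinates $(x_1,x_2,t)$ on $\cS$ near $s$ give coordinates $(x,y,t)$ on $W$ near $(s,s)$. At a point of $E_{(s,s)}$, one of the $z_j$ is a local equation of $E$. Since $a_t$ is an embedding for $t\neq0$, the ideal $(z_1,\dots,z_5)$ is that of the relative diagonal over $t\neq0$. So the functions $(x_i-y_i)/z_j$ are holomorphic outside $E_0$. They extend to the normalization of $\widetilde W$, and hence are locally bounded. As $\widetilde W\to W$ is proper, there is a constant $c$ with
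$$
|x-y|\leq c\,|z(x,y,t)|
$$
near $(s,s)$. For $t=0$ this reads $|x-y|\leq c\,|a(x)-a(y)|$, so $da_s$ is injective.
\end{proof}

The last paragraph of this proof is the usual argument for Teissier's principle of specialization of integral dependence; see~\cite{GK}.

\subsection{Smoothness of the limit cubic}

\begin{proof}[Proof of Theorem~\ref{th_surfaces}]
Write $F=\Fano C$. Since $C$ is integral and not a cone, the lines of $C$ through any point form a family of dimension at most one. As $\dim\Sing C\leq1$, those meeting $\Sing C$ form a family of dimension at most two. With~\eqref{eq_tangent}, this gives $\dim F=2$. So $F$ is a local complete intersection, and the schemes $\Fano{C_t}$ form a flat family over $\Delta$.

By Lemma~\ref{lem_immersion}, the Gauss maps define a proper holomorphic map $\cS\to\IG\times\Delta$. Its image contains $\Fano{C_t}$ for $t\neq0$, hence also $F$, by flatness. Thus $\gamma\colon S\to F$ is surjective and $F$ is irreducible. Moreover $\gamma$ is finite, because $\gamma^\ast\cO(1)=K_S$ is ample.

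\emph{We claim that some line of $C$ avoids $\Sing C$.} Otherwise all lines of $C$ meet one irreducible component $R$ of $\Sing C$. By Lemma~\ref{lem_cubic}, $R$ is a curve contained in no plane. Its secants lie in $C$ by B\'ezout's theorem. They form a two-dimensional family, so they are dense in $F$. If $R$ lay in a hyperplane, so would all the $\ell_x$, and they would meet any plane of that hyperplane. Hence $R$ spans $\IP^4$ and has degree $n\geq4$.

A general hyperplane meets $R$ in $n$ points, no three of them collinear, by the general position theorem~\cite[Chapter~III, \S1]{ACGH}. By Kleiman's transversality theorem, the Schubert variety of lines in this hyperplane meets $F_{\mathrm{red}}$ transversally, and only at secants. So the intersection consists of $\binom n2$ reduced points. If $e$ is the multiplicity of $F$ at its generic point, we get
$$
e\binom n2=\int_{\IG}c_2(\cU^\ast)\,c_4(\Sym^3\cU^\ast)=27,
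$$
the number of lines on a smooth cubic surface. None of $6,10,15,21$ divides $27$, so this is impossible and the claim follows.

By~\eqref{eq_tangent}, the irreducible local complete intersection $F$ is generically smooth, hence reduced. So $\cO_F\to\gamma_\ast\cO_S$ is injective. The two sheaves have the same Hilbert polynomial, since for $t\neq0$
$$
\chi(F,\cO(k))=\chi(\Fano{C_t},\cO(k))=\chi(S_t,K_{S_t}^{\otimes k})=\chi(S,K_S^{\otimes k}).
$$
They are therefore equal, and $\gamma\colon S\to F$ is an isomorphism. In particular $F$ is smooth, so by~\eqref{eq_tangent} no line of $C$ meets $\Sing C$. But a singular point of $C$ would lie on a line, because the lines of $C$ through it are cut out by two equations in $\IP^3$. Hence $C$ is smooth.
\end{proof}

\begin{remark}
The case $n=4$ above is the chordal cubic, whose treatment in~\cite{ACT} requires a blow-up of the space of cubics. Here it is ruled out because $6$ does not divide $27$.
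\end{remark}

\section{The isomorphism of moduli spaces}\label{s_iso}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The space of smooth cubic forms in five variables is connected. Transporting $\eta_0$ along paths in it, we see that every $(\Fano Y,\sigma)$ admits a marking which makes it a point of $\Modfr$. Locally, this point depends holomorphically on the cubic form, because its period does. Its class in $\Mod$ depends only on the isomorphism class of $(\Fano Y,\sigma)$. So $\Phi$ is well defined and holomorphic.

The point $\Phi(C)$ determines the fixed surface $\Fano C$, which determines $C$ by (F1). Thus $\Phi$ is an injective holomorphic map between normal complex spaces of pure dimension $10$. Such a map is an isomorphism onto an open subset.

Take a point in the closure of the image of $\Phi$, and a small ball $B\subset\Modfr$ around a lift of this point. Let $\pi\colon B\to\Mod$ be the quotient map. The preimage $B'$ of the image of $\Phi$ is open and nonempty. The fixed loci $S_b$ of the automorphisms $\sigma_b$ form a smooth proper family over $B$ (Section~\ref{ss_moduli}), and they are Fano surfaces over $B'$. Theorem~\ref{th_surfaces} gives a holomorphic family of smooth cubics with $S_b\cong\Fano{C_b}$ for all $b\in B$.

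If $\pi(b)=\Phi(C)$, then $\Fano C\cong S_b\cong\Fano{C_b}$, so $C\cong C_b$ by (F1). The holomorphic maps $\pi$ and $b\mapsto\Phi(C_b)$ therefore agree on $B'$, and hence on $B$. So the image of $\Phi$ is closed. As $\Mod$ is connected by Lemma~\ref{lem_connected}, $\Phi$ is surjective.
\end{proof}

\begin{remark}
The map $\Phi$ is the isomorphism of~\cite{BCS}. Through the Abel--Jacobi map, its composition with the open embedding $\Mod\subset\Gamma\backslash\IB$ is the period map of Allcock--Carlson--Toledo. By~\cite{BCS_ball}, the subset $\Modfr\subset\IB$ is the complement of a hyperplane arrangement. The description of $\Cub$ as a quotient of such a complement, which was an input of the original proof, thus becomes a consequence of Theorem~\ref{th_main}.
\end{remark}

\end{document}
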